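\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,times,cite,hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\vphi{\varphi}
\def\eps{\varepsilon}
\def\cE{\mathcal E}
\def\Id{\mathrm{Id}}
\def\Tr{\mathrm{Tr}}
\def\Var{\mathrm{Var}}
\def\Dom{\mathrm{Dom}}
\def\Sym{\mathrm{Sym}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A dimension-free Poincar\'e inequality for the optimal coupling of Gaussian and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vphi$ be the Brenier map from a standard Gaussian vector $G$ in $\RR^n$ to an isotropic log-concave measure. We prove that the pair $(G,\vphi(G))$ satisfies a Poincar\'e inequality with a universal constant. This extends the Kannan--Lov\'asz--Simonovits inequality from a log-concave measure to its optimal coupling with the Gaussian, and to the whole Wasserstein geodesic between them. We also prove a version of Caffarelli's contraction theorem which needs no curvature: outside a set of Gaussian measure $\eps$, the map $\vphi$ is Lipschitz with constant $O(\log^{3/2}n+\log^{1/2}(1/\eps))$. An example in $\RR^3$ shows that the Poincar\'e inequality can fail for the coupling of two general log-concave measures. The proofs rest on a ground state estimate for matrix-valued subsolutions of the linearized Monge--Amp\`ere equation.
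\end{abstract}

\section{Introduction}
Let $\mu$ be a log-concave probability measure on $\RR^n$ and let $G$ have the standard Gaussian law $\gamma$. By Brenier's theorem \cite{Bre} there is a convex function $\Phi$ whose gradient $\vphi=\nabla\Phi$ satisfies $\vphi(G)\sim\mu$. The pair $(G,\vphi(G))$ is the \emph{optimal coupling} of $\gamma$ and $\mu$, and the measures
$$\mu_t=\mathrm{Law}\big((1-t)G+t\vphi(G)\big),\qquad 0\le t\le1,$$
form the Wasserstein geodesic between them. In this paper we ask how much of the concentration of $G$ is inherited by these objects when $n$ is large.

Under a curvature assumption there is a complete answer.
\begin{theorem}[\cite{Caf}]\label{thm:caf}
If $\mu=e^{-W}dy$ with $D^2W\succeq\alpha\,\Id$ and $\alpha>0$, then $\vphi$ is $\alpha^{-1/2}$-Lipschitz.
\end{theorem}
The coupling and the geodesic are then Lipschitz images of $G$, and Gaussian functional inequalities pass to them. In \cite{Mik}, Mikulincer used such maps to build Stein kernels and to prove central limit theorems for Wishart tensors. Section 3 of that paper asks whether every isotropic log-concave measure is an image of $\gamma$ with only polylogarithmic distortion. It observes that a positive answer would imply the conjecture of Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS}, up to logarithmic factors. That conjecture has recently been proved. Below, $C_P$ denotes the Poincar\'e constant.
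\begin{theorem}[\cite{BKL,BK}]\label{thm:kls}
There is a universal constant $C$ such that $C_P(\mu)\le C\norm{\mathrm{Cov}(\mu)}_{op}$, for every log-concave measure $\mu$ in every dimension.
\end{theorem}
Theorem \ref{thm:kls} concerns one marginal of the coupling. It does not apply to the coupling itself, which lives on the graph of a non-linear map, and log-concavity is not preserved along Wasserstein geodesics in general \cite{SW}. Theorem \ref{thm:caf} does not apply either, since $\vphi$ already fails to be Lipschitz for the exponential law. Our results bridge the two theorems.
\begin{itemize}
\item The optimal coupling of $\gamma$ with any isotropic log-concave measure satisfies a dimension-free Poincar\'e inequality. So does every $\mu_t$.
\item Once a set of small measure is discarded, $\vphi$ is Lipschitz with a polylogarithmic constant.
\item The first statement has no analogue for two arbitrary log-concave measures with bounded Poincar\'e constants.
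\end{itemize}

\subsection{Definitions and notations}
\paragraph{Measures:} A measure is log-concave if it has a density $e^{-W}$ with $W:\RR^n\to\RR\cup\{\infty\}$ convex. It is isotropic if it is centered with identity covariance. We say that $X$ is $b$-subgaussian if $\EE e^{\langle\xi,X-\EE X\rangle}\le e^{b^2|\xi|^2/2}$ for all $\xi$. The Poincar\'e constant $C_P(\nu)$ is the least constant for which
$$\Var_\nu(f)\le C_P(\nu)\int|\nabla f|^2d\nu$$
holds for all smooth $f$ with bounded gradient. Testing linear functions gives $\mathrm{Cov}(\nu)\preceq C_P(\nu)\Id$.

\paragraph{Norms:} We write $|\cdot|$ for the Euclidean norm, and $\Sym_k$ for the symmetric $k\times k$ matrices with the Hilbert--Schmidt inner product. For a scalar, vector or matrix-valued function $u$ on $\RR^n$, we abbreviate $\EE u=\int u\,d\gamma$. We write $\norm{u}$ for its norm in $L^2(\gamma)$, and $\Var(u)=\norm{u-\EE u}^2$. Differential operators act entrywise. The letters $C,c$ denote positive universal constants, which may change from line to line.

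\subsection{Main results}
Our first theorem shows that the coupling is as well concentrated as its marginals. For a function $f(x,y)$ on $\RR^n\times\RR^n$, let $\nabla_1f$ and $\nabla_2f$ be its gradients in $x$ and in $y$.
\begin{theorem}\label{thm:coupling}
Let $\mu$ be a log-concave measure on $\RR^n$ and let $Z=(G,\vphi(G))$. For every smooth $f:\RR^{2n}\to\RR$ with bounded gradient,
$$\sqrt{\Var f(Z)}\le\sqrt{\EE|\nabla_1f(Z)|^2}+4\sqrt{C_P(\mu)\,\EE|\nabla_2f(Z)|^2}.$$
\end{theorem}
Functions of $x$ alone and of $y$ alone show that only the factor $4$ could be improved. The proof does not use Theorem \ref{thm:kls}. Combining the two gives the following.
\begin{corollary}\label{cor:geodesic}
For every log-concave $\mu$ and every $t\in[0,1]$,
$$\sqrt{C_P(\mu_t)}\le1-t+4t\sqrt{C_P(\mu)}.$$
If $\mu$ is isotropic, then $C_P(\mathrm{Law}(Z))\le C$ and $C_P(\mu_t)\le C$. In this case, if $S_d$ is the normalized sum of $d$ independent samples from the isotropic image of $\mu_t$, then $\mathcal W_2^2(\mathrm{Law}(S_d),\gamma)\le Cn/d$, and the same bound holds for the squared Stein discrepancy.
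\end{corollary}
Thus every $1$-Lipschitz function of the coupling has bounded variance and exponential tails, uniformly in the dimension. An example is the transported distance $|G-\vphi(G)|$.

The second theorem is about the map itself.
\begin{theorem}\label{thm:lip}
Let $\mu$ be an isotropic log-concave measure on $\RR^n$ and let $0<\eps\le\frac14$. There is a Borel set $\Omega$ with $\gamma(\Omega)\ge1-\eps$, such that for all $x,x'\in\Omega$,
$$|\vphi(x)-\vphi(x')|\le C\left(\log^{3/2}(2n)+\sqrt{\log(1/\eps)}\right)|x-x'|.$$
\end{theorem}
By Kirszbraun's theorem, $\vphi|_\Omega$ extends to a map $\psi:\RR^n\to\RR^n$ with the same Lipschitz constant, and $\psi_*\gamma$ is within $\eps$ of $\mu$ in total variation. So every isotropic log-concave measure is essentially a Lipschitz image of $\gamma$, under its own Brenier map. The theorem implies the bound $\EE\norm{D\vphi}_{op}^8\le C\log^{12}(2n)$, of the kind asked for in \cite{Mik}. It is stronger than a bound on the derivative, because it covers all pairs in $\Omega$, and the segment joining them need not stay in $\Omega$.

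The dependence on $\eps$ is optimal, while a factor of $\log n$ separates the dependence on $n$ from the best lower bound we know. Indeed, let $\mu$ be a product of symmetric exponential laws, and suppose that $\psi$ is $M$-Lipschitz with $\psi_*\gamma$ within $\eps$ of $\mu$. Under $\mu$, the largest coordinate exceeds $c\log(n/\eps)$ with probability at least $2\eps$. By Gaussian concentration, under $\psi_*\gamma$ it exceeds $C+M\sqrt{2\log(4n/\eps)}$ with probability at most $\eps/2$. Hence $M\ge c\sqrt{\log(n/\eps)}$ when $n/\eps$ is large.

Our last result shows that Theorem \ref{thm:coupling} depends on more than the log-concavity of the two marginals.
\begin{theorem}\label{thm:example}
For every $K>0$ there are two log-concave measures on $\RR^3$, with Poincar\'e constants at most $C$, whose Wasserstein midpoint has Poincar\'e constant larger than $K$.
\end{theorem}
The measures in this example are not isotropic. We do not know whether the Gaussian in Theorem \ref{thm:coupling} may be replaced by an arbitrary uniformly log-concave measure.

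\subsection{Related work}
The closest result to Theorem \ref{thm:coupling} concerns geodesics whose endpoints are \emph{both} uniformly log-concave, with constants $\alpha_0$ and $\alpha_1$. In that case
$$\sqrt{C_P(\mu_t)}\le(1-t)\alpha_0^{-1/2}+t\alpha_1^{-1/2};$$
see Han and Zhu \cite[Section 3.1]{HZ} and the work cited there. The proof solves a linearized Monge--Amp\`ere equation and applies a Bochner identity at each endpoint, and we follow the same scheme. That bound is infinite when one endpoint has no curvature, which is the case we treat. Gozlan, Malamut and Waldspurger \cite{GMW} proved that on the line $\sqrt{C_P}$ is convex along geodesics. They also gave a planar example in which the support of the interpolant is disconnected. This cannot happen between log-concave endpoints, so Theorem \ref{thm:example} needs a different mechanism.

As for Theorem \ref{thm:lip}, Colombo and Fathi \cite{CF} studied the growth of the Brenier map onto log-concave measures, with bounds that depend polynomially on the dimension. Gw\'o\'zd\'z \cite{Gw} bounded its Lipschitz constant by a multiple of the diameter of the support, which is at least of order $\sqrt n$ in isotropic position. Mikulincer and Shenfeld \cite{MS} answered the question of \cite{Mik} with a different map, defined on Wiener space, whose derivative has polylogarithmic moments.

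We work in the transport metric introduced by Kolesnikov \cite{Kol}. Klartag and Kolesnikov \cite{KK} used it to show that the logarithm of each eigenvalue of $D\vphi$ has bounded variance. Testing the differentiated Monge--Amp\`ere equation against matrices is also central to the work of Chen and Klartag \cite{CK} and of Letwin \cite{Let} on moment maps.

\subsection{Organization}
Section \ref{sec:prelim} collects facts about the transport metric. In Section \ref{sec:method} we state our main tool, Theorem \ref{thm:main}, and explain the idea behind it. Section \ref{sec:kato} contains a matrix inequality, which is used in Section \ref{sec:proofmain} to prove that theorem. Theorems \ref{thm:coupling}, \ref{thm:lip} and \ref{thm:example} are proved in Sections \ref{sec:coupling}, \ref{sec:lip} and \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The transport metric}
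We call $\mu=e^{-W}dy$ \emph{regular} if $W$ is smooth and $\alpha\,\Id\preceq D^2W\preceq\beta\,\Id$ for some $\alpha,\beta>0$. None of our estimates will depend on $\alpha$ or $\beta$. For regular $\mu$, the potential $\Phi$ is smooth by Caffarelli's regularity theory. His contraction theorem, applied to $\vphi$ and to its inverse, shows that $H:=D^2\Phi$ satisfies $\beta^{-1/2}\Id\preceq H\preceq\alpha^{-1/2}\Id$. The Monge--Amp\`ere equation reads
\begin{equation}\label{eq:MA}
\log\det H(x)-W(\vphi(x))=-\tfrac12|x|^2-\tfrac n2\log(2\pi).
\end{equation}
Let $\mathcal M$ be $\RR^n$ with the Riemannian metric $H$ and the measure $\gamma$. It is a complete weighted manifold. Its Laplacian and Dirichlet form are (see \cite[Section 3]{KK})
$$Lu=\Tr(H^{-1}D^2u)-\langle\nabla W(\vphi),\nabla u\rangle,\qquad\cE(u,v)=\EE\langle H^{-1}\nabla u,\nabla v\rangle=-\EE[v\,Lu].$$
We write $\cE(u)=\cE(u,u)$, summing over entries when $u$ is not scalar. By completeness, $C_c^\infty$ is a core for the self-adjoint operator $L$. The domain of $\cE$ is $W^{1,2}(\gamma)$, which embeds compactly in $L^2(\gamma)$.

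Differentiating \eqref{eq:MA} in a direction $v$ gives $L\langle\vphi,v\rangle=-\langle x,v\rangle$. A second differentiation gives
$$L\langle Hv,v\rangle=\Tr\big((H^{-1}\partial_vH)^2\big)+\langle D^2W(\vphi)Hv,Hv\rangle-|v|^2.$$
The first two terms are non-negative, so
\begin{equation}\label{eq:LH}
LH\succeq-\Id.
\end{equation}
The Bakry--\'Emery Ricci tensor of $\mathcal M$ was computed in \cite{Kol}; see also \cite[Section 3]{KK}:
\begin{equation}\label{eq:ric}
\mathrm{Ric}(v,v)=\tfrac14\Tr\big((H^{-1}\partial_vH)^2\big)+\tfrac12\langle D^2W(\vphi)Hv,Hv\rangle+\tfrac12|v|^2\ge\tfrac12|v|^2.
\end{equation}
The Riemannian gradient of $u$ is $H^{-1}\nabla u$. Writing $\nabla_{\mathcal M}^2$ for the Riemannian Hessian, Bochner's formula therefore yields
\begin{equation}\label{eq:bochner}
\EE|\nabla_{\mathcal M}^2u|_{\mathcal M}^2\le\norm{Lu}^2-\tfrac12\norm{H^{-1}\nabla u}^2,\qquad u\in C_c^\infty.
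\end{equation}
Note also that $H^{-1}\nabla u$ is the Euclidean gradient of $u\circ\vphi^{-1}$, evaluated at $\vphi$. Hence
\begin{equation}\label{eq:poincare}
\Var(u)\le C_P(\mu)\norm{H^{-1}\nabla u}^2.
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $\mu$ be regular. For $u\in C_c^\infty$,
\begin{equation}\label{eq:two}
\norm{H^{-1}\nabla u}\le\norm{Lu}\qquad\text{and}\qquad\norm{H^{-1/2}D^2u\,H^{-1/2}}\le\norm{Lu}.
\end{equation}
If $C_P(\mu)\le1$, then $\EE H\preceq\Id$, and $\Var(u)\le\norm{Lu}^2$ and $\cE(u)\le\norm{Lu}^2$ for all $u\in\Dom(L)$.
\end{lemma}
\begin{proof}
For a smooth potential $V$ and a compactly supported vector field $\xi$, two integrations by parts give
$$\int\big(\mathrm{div}\,\xi-\langle\nabla V,\xi\rangle\big)^2e^{-V}=\int\Big(\langle D^2V\xi,\xi\rangle+\Tr\big((D\xi)^2\big)\Big)e^{-V}.$$
We apply this to $\gamma$ with $\xi=H^{-1}\nabla u$, and to $\mu$ with $\xi=\nabla u\circ\vphi^{-1}$. Both times the left side is $\norm{Lu}^2$. In the first case $D\xi$ is the product of the symmetric matrix $D^2(u\circ\vphi^{-1})\circ\vphi$ with $H$, so $\Tr((D\xi)^2)\ge0$. In the second case $D\xi\circ\vphi=D^2u\,H^{-1}$ and $D^2W\succeq0$. This proves \eqref{eq:two}.

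The first inequality in \eqref{eq:two} extends to $\Dom(L)$. With \eqref{eq:poincare} it gives $\Var(u)\le\norm{Lu}^2$, and then $\cE(u)=-\EE[(u-\EE u)Lu]\le\norm{Lu}^2$. Finally, for a unit vector $v$, we have $\EE\langle Hv,v\rangle=\EE[\langle\vphi,v\rangle\langle x,v\rangle]\le\sqrt{\Var\langle\vphi,v\rangle}\le1$.
\end{proof}
In particular, $L$ is invertible on functions of mean zero.

\subsection{Approximation by regular measures}
\begin{lemma}\label{lem:approx}
For every log-concave $\mu$ there are regular measures $\mu^{(j)}$, with the same barycenter and with $C_P(\mu^{(j)})\le C_P(\mu)$, whose Brenier maps converge to $\vphi$ in $L^2(\gamma)$.
\end{lemma}
\begin{proof}
The measure $\nu=\mu*\mathcal N(0,s\Id)=e^{-W}dy$ has $0\preceq D^2W\preceq s^{-1}\Id$ and $C_P(\nu)\le C_P(\mu)+s$. So the probability measure $\nu_\eta\propto e^{-\eta|y|^2}\nu$ is regular. By convexity, $\langle y,\nabla W(y)\rangle\ge-K$, where $K=W(0)-\min W$. Given $f\in C_c^\infty$, add a constant to $f$ so that $g=fe^{-\eta|y|^2/2}$ has $\nu$-mean zero. Integrating by parts,
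$$\int|\nabla g|^2d\nu=\int\Big(|\nabla f|^2+\eta f^2\big(n-\langle y,\nabla W\rangle-\eta|y|^2\big)\Big)e^{-\eta|y|^2}d\nu.$$
The Poincar\'e inequality for $g$ now gives $C_P(\nu_\eta)^{-1}\ge C_P(\nu)^{-1}-\eta(n+K)$. Let $\eta\to0$ and then $s\to0$, and correct by small dilations and translations. The resulting measures converge to $\mu$ weakly and in second moment. Their Brenier maps converge in probability by \cite[Corollary 5.23]{Vil}, and hence in $L^2(\gamma)$.
\end{proof}

\section{The method}\label{sec:method}
Let $\mu$ be regular. We call a smooth bounded function $F:\RR^n\to\Sym_k$ a \emph{subsolution} if
$$F\succeq0\qquad\text{and}\qquad LF\succeq-\Id.$$
By \eqref{eq:LH}, $H$ is a subsolution. For $q:\RR^n\to\Sym_k$ we define the positive semi-definite matrix
$$\Gamma(q)=\sum_{i,j=1}^n(H^{-1})_{ij}\,\partial_iq\,\partial_jq,$$
so that $\cE(q)=\EE\,\Tr\,\Gamma(q)$. Theorems \ref{thm:coupling} and \ref{thm:lip} will both follow from the next estimate, whose constants depend on neither $n$ nor $k$.
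\begin{theorem}\label{thm:main}
Let $\mu$ be regular with $C_P(\mu)\le1$, and let $F$ be a subsolution with $\EE F\preceq a\,\Id$, where $a>0$. Then, for $\Sym_k$-valued functions $q$,
\begin{align}
\EE\,\Tr(Fq^2)&\le\tfrac52a\norm{q}^2+4\,\cE(q),&&q\in W^{1,2}(\gamma),\label{eq:main1}\\
\EE\,\Tr(F\,\Gamma(q))&\le\tfrac52a\,\cE(q)+4\norm{Lq}^2,&&q\in\Dom(L).\label{eq:main2}
\end{align}
\end{theorem}
For $F=H$, the theorem is a substitute for the pointwise bound of Theorem \ref{thm:caf}. The matrix $H$ may be large, but a function $q$ can detect this only if it has large energy.

\subsection{High-level idea}
The usual transport argument applies the Gaussian Poincar\'e inequality to $f(x,\vphi(x))$ and pays a factor of $\norm{H}_{op}$. For a product of exponential laws this factor is unbounded, and its typical size is $\sqrt{\log n}$. Instead, we solve a Poisson equation for $L$. This reduces Theorem \ref{thm:coupling} to bounding both $\norm{H^{-1}\nabla u}$ and $\norm{\nabla u}$ by $\norm{Lu}$. The curvature of $\gamma$ gives the first bound. The second would follow from the curvature of $\mu$, if there were any. What we have in its place is the bound on $H^{-1/2}D^2u\,H^{-1/2}$ in \eqref{eq:two}, and \eqref{eq:main2} allows us to remove the weights from it by duality.

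To prove Theorem \ref{thm:main}, we consider the function $q$ that maximizes $\EE\,\Tr(Fq^2)-\theta\cE(q)$. Since $F$ is a subsolution, the gradient of $q$ is almost as good a competitor as $q$ itself, and Bochner's formula lowers its energy by a curvature term. Maximality forces this term to be small. The Poincar\'e inequality for $\mu$ then shows that $q$ is close to a constant, and on constants we only see $\EE F$.

The difficulty is that the gradient of $q$ has an extra index, which lives in a curved bundle, so it is not a competitor. The matrix square root $\Gamma(q)^{1/2}$ is one, and we show next that passing to it costs no energy. This is the reason for testing against symmetric matrices rather than vectors.

\section{From gradients to square roots}\label{sec:kato}
The following lemma is a form of the convexity of the Wigner--Yanase information \cite{WY}. We include a short proof.
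\begin{lemma}\label{lem:WY}
Let $q_i,s_i\in\Sym_k$ be finitely many matrices such that $r=(\sum_iq_i^2)^{1/2}$ is invertible. If $X\in\Sym_k$ solves $rX+Xr=\sum_i(q_is_i+s_iq_i)$, then $\norm{X}_{HS}^2\le\sum_i\norm{s_i}_{HS}^2$.
\end{lemma}
\begin{proof}
Set $b_i=r^{-1/2}q_ir^{-1/2}$ and $\mathcal B(Y)=\sum_ib_iYb_i$. The map $\mathcal B$ is self-adjoint on $\Sym_k$, preserves the semi-definite order, and fixes $r$. Every $Y$ lies between two multiples of $r$, so the iterates $\mathcal B^j(Y)$ stay bounded, and $\mathcal B$ has norm at most $1$. Applying this to $r^{1/2}Yr^{1/2}$ gives
$$\sum_i\Tr(q_iYq_iY)\le\Tr(rYrY),\qquad Y\in\Sym_k.$$
Now let $Y$ solve $rY+Yr=X$. Then
$$\sum_i\norm{q_iY+Yq_i}_{HS}^2\le2\Tr(r^2Y^2)+2\Tr(rYrY)=\norm{X}_{HS}^2.$$
On the other hand, $\norm{X}_{HS}^2=\langle Y,rX+Xr\rangle=\sum_i\langle q_iY+Yq_i,s_i\rangle$. The claim follows from the Cauchy--Schwarz inequality.
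\end{proof}

\begin{lemma}\label{lem:kato}
Let $\mu$ be regular, $q\in C_c^\infty(\RR^n;\Sym_k)$, and $r=(\eta^2\Id+\Gamma(q))^{1/2}$ with $\eta>0$. Then
$$\cE(r)\le\norm{Lq}^2-\tfrac12\norm{H^{-1}\nabla q}^2.$$
\end{lemma}
\begin{proof}
Fix a point, and a local orthonormal frame $e_1,\dots,e_n$ of $\mathcal M$ which is parallel at that point. Put $q_i=\partial_{e_i}q$ and $s_{ji}=\nabla_{\mathcal M}^2q(e_j,e_i)$. Differentiating $r^2=\eta^2\Id+\sum_iq_i^2$ gives
$$r\,\partial_{e_j}r+(\partial_{e_j}r)\,r=\sum_i(q_is_{ji}+s_{ji}q_i).$$
By Lemma \ref{lem:WY}, with the additional pair $q_0=\eta\,\Id$ and $s_0=0$, we get $\Tr\,\Gamma(r)\le\sum_{i,j}\norm{s_{ji}}_{HS}^2$. Now integrate, and apply \eqref{eq:bochner} to each entry of $q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
For $\theta>0$, let
$$\Lambda(\theta)=\sup\left\{\EE\,\Tr(Fq^2)-\theta\cE(q)\ :\ q\in W^{1,2}(\gamma;\Sym_k),\ \norm q=1\right\}.$$
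This function is finite, non-negative, non-increasing and convex. Write $F\circ q=\frac12(Fq+qF)$. The operator $q\mapsto F\circ q+\theta Lq$ is self-adjoint on $\Dom(L)$ with compact resolvent, and $\Lambda=\Lambda(\theta)$ is its largest eigenvalue.

\paragraph{Step 1: the gradient as a competitor.} Let $q\in C_c^\infty$. We apply the definition of $\Lambda$ to the function $r$ from Lemma \ref{lem:kato}, and let $\eta\to0$. Since $\norm r^2\to\cE(q)$, we obtain
\begin{equation}\label{eq:competitor}
\EE\,\Tr(F\,\Gamma(q))\le\Lambda\,\cE(q)+\theta\norm{Lq}^2-\frac\theta2\norm{H^{-1}\nabla q}^2.
\end{equation}
Next, $L(q^2)=q\,Lq+(Lq)\,q+2\Gamma(q)$. As $F$ is a subsolution,
$$-\norm q^2\le\EE\,\Tr\big((LF)\,q^2\big)=2\,\EE\langle F\circ q,Lq\rangle+2\,\EE\,\Tr(F\,\Gamma(q)).$$
Combining the two displays, and using $\cE(q)=-\EE\langle q,Lq\rangle$, gives
\begin{equation}\label{eq:key}
\theta\norm{H^{-1}\nabla q}^2\le\norm q^2+2\,\EE\big\langle F\circ q+\theta Lq-\Lambda q,\,Lq\big\rangle.
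\end{equation}
All terms in \eqref{eq:competitor} and \eqref{eq:key} are continuous in the graph norm of $L$. Both inequalities therefore hold on $\Dom(L)$.

\paragraph{Step 2: the maximizer is close to a constant.} Let $\theta>1$, and let $q$ satisfy
\begin{equation}\label{eq:eigen}
F\circ q+\theta Lq=\Lambda q,\qquad\norm q=1.
\end{equation}
The last term of \eqref{eq:key} vanishes, so \eqref{eq:poincare} gives $\Var(q)\le1/\theta$. In other words, $\bar q=\EE q$ satisfies $\norm{\bar q}^2\ge1-1/\theta$. We pair \eqref{eq:eigen} with the constant $\bar q$ and use the Cauchy--Schwarz inequality:
$$\Lambda\norm{\bar q}^2=\EE\,\Tr(Fq\bar q)\le\sqrt{\EE\,\Tr(Fq^2)}\sqrt{\Tr\big(\EE F\cdot\bar q^2\big)}\le\sqrt{\Lambda+\theta\cE(q)}\,\sqrt a\,\norm{\bar q}.$$
Thus
\begin{equation}\label{eq:ode}
\Big(1-\frac1\theta\Big)\Lambda^2\le a\big(\Lambda+\theta\cE(q)\big).
\end{equation}

\paragraph{Step 3: integrating in $\theta$.} We may assume $\Lambda(4)>0$, so that $\Lambda$ is positive and Lipschitz on $[1,4]$. The affine function $\theta'\mapsto\EE\,\Tr(Fq^2)-\theta'\cE(q)$ touches $\Lambda$ from below at $\theta$. Hence $\Lambda'(\theta)=-\cE(q)$ wherever the derivative exists, and \eqref{eq:ode} becomes
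$$\Big(\frac\theta{\Lambda(\theta)}\Big)'\ge\frac1a\Big(1-\frac1\theta\Big).$$
Integrating over $[1,4]$ gives $\Lambda(4)\le4a/(3-\log4)\le\frac52a$. This is \eqref{eq:main1}. Inequality \eqref{eq:main2} is \eqref{eq:competitor} with $\theta=4$. \qed

\section{The optimal coupling; Proof of Theorem \ref{thm:coupling}}\label{sec:coupling}
The next lemma supplies the estimate that is missing from Lemma \ref{lem:bochner}.
\begin{lemma}\label{lem:gradient}
Let $\mu$ be regular with $C_P(\mu)\le1$. Then $\norm{\nabla u}^2\le14\norm{Lu}^2$ for all $u\in\Dom(L)$.
\end{lemma}
\begin{proof}
It is enough to consider $u\in C_c^\infty$. Set $w=\nabla u$, and let $z:\RR^n\to\RR^n$ solve $-Lz=w-\EE w$. By \eqref{eq:two},
\begin{equation}\label{eq:dual}
\Var(w)=\cE(w,z)=\EE\big\langle H^{-1/2}D^2u\,H^{-1/2},\,H^{1/2}Dz\,H^{-1/2}\big\rangle\le\norm{Lu}\norm{H^{1/2}Dz\,H^{-1/2}}.
\end{equation}
Consider the $\Sym_{n+1}$-valued functions
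$$F=\begin{pmatrix}0&0\\0&H\end{pmatrix},\qquad q=\begin{pmatrix}0&z^T\\z&0\end{pmatrix}.$$
Then $F$ is a subsolution with $\EE F\preceq\Id$, and the lower right block of $\Gamma(q)$ is $Dz\,H^{-1}Dz^T$. By \eqref{eq:main2} and Lemma \ref{lem:bochner},
$$\norm{H^{1/2}Dz\,H^{-1/2}}^2=\EE\,\Tr(F\,\Gamma(q))\le\tfrac{13}2\norm{Lq}^2=13\,\Var(w).$$
Together with \eqref{eq:dual}, this gives $\Var(w)\le13\norm{Lu}^2$. For the mean, Gaussian integration by parts and Bessel's inequality give $|\EE w|^2=|\EE[xu]|^2\le\Var(u)\le\norm{Lu}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Dilating $\mu$ multiplies $\vphi$ and $\sqrt{C_P(\mu)}$ by the same factor, so we may assume $C_P(\mu)=1$. By Lemma \ref{lem:approx}, it suffices to treat regular measures with $C_P(\mu)\le1$. Let $g(x)=f(x,\vphi(x))$, and let $u$ solve $-Lu=g-\EE g$. Since $\nabla g=\nabla_1f+H\nabla_2f$,
$$\Var(g)=\cE(g,u)=\EE\langle\nabla_1f,H^{-1}\nabla u\rangle+\EE\langle\nabla_2f,\nabla u\rangle.$$
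By Lemmas \ref{lem:bochner} and \ref{lem:gradient}, the right side is at most
$$\Big(\sqrt{\EE|\nabla_1f(Z)|^2}+\sqrt{14\,\EE|\nabla_2f(Z)|^2}\Big)\norm{Lu}.$$
As $\norm{Lu}^2=\Var(g)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geodesic}]
For the first claim, apply Theorem \ref{thm:coupling} to functions of $(1-t)x+ty$. The same theorem gives $C_P(\mathrm{Law}(Z))\le1+16C_P(\mu)$. For isotropic $\mu$, both quantities are bounded by Theorem \ref{thm:kls}.

The convexity of $\Phi$ implies $\EE[\langle\vphi,v\rangle\langle x,v\rangle]\ge0$ for all $v$. Hence $\mathrm{Cov}(\mu_t)\succeq\frac12\Id$, and the isotropic image $\nu$ of $\mu_t$ has $C_P(\nu)\le C$. By \cite{CFP}, the squared Stein discrepancy of $S_d$ is at most $(C_P(\nu)-1)n/d$, and it dominates $\mathcal W_2^2(\mathrm{Law}(S_d),\gamma)$.
\end{proof}

\section{Discarding a small set; Proof of Theorem \ref{thm:lip}}\label{sec:lip}
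We will show that, at most points, $\Phi$ is touched from above by a paraboloid. This amounts to bounding the supremum of an infinite family of subsolutions. Throughout this section, $\ell=\log(2n)$ and $\lambda=\norm H_{op}$.

\subsection{Suprema of subsolutions}
We begin with a single subsolution, by a variant of Herbst's argument.
\begin{lemma}\label{lem:tails}
In the setting of Theorem \ref{thm:main}, for all $t,s\ge0$,
$$\EE\,\Tr\,e^{tF}\le k\,e^{\frac52at+\frac12t^2}\qquad\text{and}\qquad\gamma\big(\norm F_{op}\ge\tfrac52a+s\big)\le k\,e^{-s^2/2}.$$
\end{lemma}
\begin{proof}
Test $LF\succeq-\Id$ against $\chi^2F$, where $\chi$ is a cutoff function. Since $F$ is bounded, this shows that $\cE(F)<\infty$. Testing against $\chi^2e^{tF}$ and removing the cutoff then gives $\cE(e^{tF},F)\le\EE\,\Tr\,e^{tF}$.

By the Cauchy--Schwarz inequality, for real $\alpha\ne\beta$,
$$\Big(\frac{e^{\alpha/2}-e^{\beta/2}}{\alpha-\beta}\Big)^2\le\frac14\cdot\frac{e^\alpha-e^\beta}{\alpha-\beta}.$$
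Computing the derivatives of $e^{tF/2}$ and $e^{tF}$ in an eigenbasis of $F$, we deduce that $\cE(e^{tF/2})\le\frac t4\cE(e^{tF},F)$. Now \eqref{eq:main1}, with $q=e^{tF/2}$, yields
$$\frac d{dt}\EE\,\Tr\,e^{tF}\le\big(\tfrac52a+t\big)\EE\,\Tr\,e^{tF}.$$
This proves the first claim, and the second follows from Markov's inequality.
\end{proof}

In the next lemma, the bound does not depend on the number of functions.
\begin{lemma}\label{lem:max}
Let $\mu$ be regular with $C_P(\mu)\le1$. Let $F_1,\dots,F_m$ be scalar subsolutions with $\EE F_i\le a$, and set $\Theta=\max_iF_i$. Then, for $s\ge0$,
$$\gamma\big(\Theta>C(a+\ell^{3/2})+s\big)\le e^{-s^2/2}.$$
\end{lemma}
\begin{proof}
The functions $\beta^{-1}\log\sum_ie^{\beta F_i}$ are subsolutions, and they converge uniformly to $\Theta$ as $\beta\to\infty$. By Lemma \ref{lem:tails},
\begin{equation}\label{eq:theta}
\gamma\big(\Theta>\tfrac52\EE\Theta+s\big)\le e^{-s^2/2},\qquad\norm\Theta_{L^4(\gamma)}\le C(\EE\Theta+1).
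\end{equation}
It remains to bound $\EE\Theta$.

Let $X_t$ be the diffusion generated by $L$, and let $Q_t$ be its semigroup. The process $F_i(X_t)+t$ is a submartingale, so
\begin{equation}\label{eq:submean}
F_i\le t+1+u_i,\qquad\text{where }u_i:=Q_{t+1}F_i.
\end{equation}
By \eqref{eq:ric}, the Ricci tensor of $\mathcal M$ is at least $1/(2\lambda)$ times the metric. We use two standard gradient estimates on complete weighted manifolds with such a non-negative lower bound \cite[Section 2.3]{Wang}:
$$|\nabla Q_1f|_{\mathcal M}^2\le Q_1(f^2),\qquad|\nabla Q_tf|_{\mathcal M}(x)\le\EE_x\Big[|\nabla f|_{\mathcal M}(X_t)\exp\Big(-\int_0^t\frac{ds}{2\lambda(X_s)}\Big)\Big].$$
The first holds for bounded $f$, and the second for bounded $C^1$ functions with bounded gradient. Together they show that, for every $i$,
$$|\nabla u_i|_{\mathcal M}(x)\le g(x):=\EE_x\Big[\sqrt{Q_1(\Theta^2)(X_t)}\,\exp\Big(-\int_0^t\frac{ds}{2\lambda(X_s)}\Big)\Big].$$
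Start the diffusion from $\gamma$. Jensen's inequality in the time variable and stationarity give
$$\EE\exp\Big(-\int_0^t\frac{2\,ds}{\lambda(X_s)}\Big)\le\EE e^{-2t/\lambda}.$$
Hence, by the Cauchy--Schwarz inequality, $\norm g\le\norm\Theta_{L^4(\gamma)}(\EE e^{-2t/\lambda})^{1/4}$.

Let $K$ be a large universal constant, $\lambda_0=\frac52+\sqrt{2(K+1)\ell}$, and $t=K\lambda_0\ell/2$. Lemma \ref{lem:tails}, applied to $H$, gives $\gamma(\lambda>\lambda_0)\le(2n)^{-K}$. Thus $\EE e^{-2t/\lambda}\le2(2n)^{-K}$.

We now use the rotation argument of Maurey and Pisier \cite{Pis}. Let $G'$ be an independent copy of $G$, and put $G_\omega=G\cos\omega+G'\sin\omega$. For each $\omega$, the vectors $G_\omega$ and $\dot G_\omega$ are independent standard Gaussians. For every $i$,
$$|u_i(G)-u_i(G')|\le\int_0^{\pi/2}g(G_\omega)\sqrt{\langle H(G_\omega)\dot G_\omega,\dot G_\omega\rangle}\,d\omega.$$
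Since $\EE u_i\le a$ and $\EE\,\Tr H\le n$, it follows from \eqref{eq:theta} that
$$\EE\max_iu_i\le a+\frac\pi2\sqrt n\norm g\le a+C\sqrt n\,(2n)^{-K/4}(\EE\Theta+1).$$
For $K$ large enough, the last term is at most $\frac12(\EE\Theta+1)$. By \eqref{eq:submean}, $\EE\Theta\le2(a+t)+3$. As $t\le C\ell^{3/2}$, the proof is complete.
\end{proof}

\subsection{Touching by paraboloids}
For any log-concave $\mu$, any $h\ne0$ and any point $x$ at which $\Phi$ is differentiable, set
$$F_h(x)=\frac2{|h|^2}\Big(\Phi(x+h)-\Phi(x)-\langle\vphi(x),h\rangle\Big).$$
\begin{lemma}\label{lem:paraboloid}
Let $\mu$ be log-concave with $C_P(\mu)\le1$, and let $s\ge0$. Outside a set of Gaussian measure $e^{-s^2/2}$,
$$\sup_{0<|h|\le1}F_h\le C\ell^{3/2}+s.$$
If $\mu$ is also $b$-subgaussian, then outside a set of Gaussian measure $e^{-s^2/2}$,
$$\sup_{h\ne0}F_h\le C(b+\ell^{3/2})+s.$$
\end{lemma}
\begin{proof}
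Suppose first that $\mu$ is regular. Then $F_h$ is smooth, bounded and non-negative. As in Caffarelli's argument \cite{Caf}, we use the concavity of $(A,y)\mapsto\log\det A-W(y)$. Comparing \eqref{eq:MA} at $x+h$ and at $x$ gives
$$L\big[\Phi(\cdot+h)-\Phi\big](x)\ge-\langle x,h\rangle-\tfrac12|h|^2.$$
Since $L\langle\vphi,h\rangle=-\langle x,h\rangle$, we get $LF_h\ge-1$. So Lemma \ref{lem:max} applies to any finite family of the functions $F_h$, with $a=\max\EE F_h$.

The conclusion persists for general $\mu$. Indeed, take the approximations of Lemma \ref{lem:approx} and center the potentials. By the Gaussian Poincar\'e inequality they converge in $L^2(\gamma)$, so each $F_h$ converges in $L^1(\gamma)$. Since $F_h(x)$ is continuous in $h$, we may then pass from finite families to arbitrary ones.

It remains to estimate the means. Let $v=h/|h|$ and $\Delta(r)=\EE\langle\vphi(G+rv)-\vphi(G),v\rangle$. Then
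$$\EE F_h=\frac2{|h|^2}\int_0^{|h|}\Delta(r)\,dr.$$
The law of $G+rv$ has $\chi^2$-divergence $e^{r^2}-1$ from $\gamma$. So $\Delta(r)\le\sqrt{e^{r^2}-1}\le2r$ for $r\le1$, and $\EE F_h\le2$ for $|h|\le1$. Its relative entropy is $r^2/2$. If $\mu$ is $b$-subgaussian, the variational formula for entropy gives $\xi\Delta(r)\le r^2/2+b^2\xi^2/2$ for all $\xi>0$. Thus $\Delta(r)\le br$, and $\EE F_h\le b$ for every $h$.
\end{proof}

\subsection{A subgaussian convex truncation}
To control distant pairs of points, we replace $\mu$ by a nearby subgaussian measure which is still log-concave. The removal procedure below is modeled on the filtering algorithms of robust statistics \cite{DKK}.
\begin{lemma}\label{lem:truncation}
Let $\mu$ be centered and log-concave with $C_P(\mu)\le1$, and let $0<\delta\le\frac14$. There is a closed convex set $K$ with $\mu(K)\ge1-2\delta$, such that $\mu$ conditioned on $K$ is $C\sqrt{\log(n/\delta)}$-subgaussian.
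\end{lemma}
\begin{proof}
Put $b=\frac52+\sqrt{2\log(n/\delta)}$. We first find a measure $\mu'\le\mu$, of mass at least $1-\delta$, such that
\begin{equation}\label{eq:goodpart}
\int e^{\langle\xi,y\rangle}d\mu'(y)\le e^{b^2|\xi|^2/2},\qquad\xi\in\RR^n.
\end{equation}
The existence of such a measure is preserved under weak limits, so we may assume that $\mu$ is regular. For a Brownian motion $B$, consider the martingales
$$Y_t=\EE[\vphi(B_1)|B_t]=\int_0^t\EE[H(B_1)|B_s]\,dB_s,\qquad m_t=\EE[\lambda(B_1)|B_t].$$
By Doob's inequality and Lemma \ref{lem:tails}, the event $E=\{\sup_{t\le1}m_t<b\}$ has probability at least $1-\delta$. Until $m_t$ reaches $b$, the integrand above has operator norm at most $b$. So the stopped martingale $Y$ is $b$-subgaussian, and on $E$ its final value is $\vphi(B_1)$. We take $\mu'=\PP(\vphi(B_1)\in\cdot\,,E)$.

Now enumerate the half-spaces $D_j=\{y:\langle y,v_j\rangle>s_j\}$, where $v_j$ ranges over a countable dense subset of the sphere and $s_j$ over the positive rationals. Let $p_j=e^{-s_j^2/2b^2}$, so that $\mu'(D_j)\le p_j$ by \eqref{eq:goodpart}. Start from $K_0=\RR^n$. If $\mu(K_{j-1}\cap D_j)>2p_j$, set $K_j=K_{j-1}\setminus D_j$, and otherwise set $K_j=K_{j-1}$. Let $K=\bigcap_jK_j$.

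The removed pieces are disjoint, and at least half of the mass of each one comes from $\mu-\mu'$. Hence $\mu(K^c)\le2\delta$. By construction, $\mu(K\cap D_j)\le2p_j$ for all $j$. So, under $\mu$ conditioned on $K$, every one-dimensional marginal has tails at most $4e^{-s^2/2b^2}$. This measure is therefore $Cb$-subgaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\delta=c\eps^2/n$, with $c$ small. By Theorem \ref{thm:kls}, after dilating $\mu$ by a universal constant, we may assume that $\mu$ and its conditioning on any convex set of measure at least $\frac12$ have Poincar\'e constant at most $1$. Let $K$ be given by Lemma \ref{lem:truncation}, and let $\tilde\mu$ be $\mu$ conditioned on $K$. We denote by $\tilde\Phi$, $\tilde\vphi$ and $\tilde F_h$ the objects associated with $\tilde\mu$.

By Lemma \ref{lem:paraboloid}, there is $1\le M\le C(\ell^{3/2}+\sqrt{\log(1/\eps)})$ such that, outside a set of measure $\eps/2$,
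\begin{equation}\label{eq:good}
\sup_{0<|h|\le1}F_h(x)\le M\qquad\text{and}\qquad\sup_{h\ne0}\tilde F_h(x)\le M.
\end{equation}

Next we compare the two maps, by a duality argument in the spirit of \cite{Gig}. Let $A=\vphi^{-1}(K)$, and let $\gamma_A$ be $\gamma$ conditioned on $A$. Then $\vphi_*\gamma_A=\tilde\vphi_*\gamma=\tilde\mu$. With $*$ denoting the Legendre transform, set
$$J(x)=\tilde\Phi(x)+\tilde\Phi^*(\vphi(x))-\langle x,\vphi(x)\rangle=(\tilde\Phi-\Phi)(x)+(\tilde\Phi^*-\Phi^*)(\vphi(x))\ge0.$$
In the same way, $(\Phi-\tilde\Phi)(x)+(\Phi^*-\tilde\Phi^*)(\tilde\vphi(x))\ge0$. Integrate the first expression against $\gamma_A$ and the second against $\gamma$, and add. The Legendre transforms, which are $\tilde\mu$-integrable, cancel. By the Cauchy--Schwarz and Gaussian Poincar\'e inequalities,
$$\int J\,d\gamma_A\le\int(\tilde\Phi-\Phi)\,d(\gamma_A-\gamma)\le\sqrt{\frac{\gamma(A^c)}{\gamma(A)}}\,\norm{\tilde\vphi-\vphi}\le C\sqrt{\delta n}.$$
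So $J\le1$ outside a set of measure $2\delta+C\sqrt{\delta n}\le\eps/2$. Let $\Omega$ be the set of points at which both potentials are differentiable, \eqref{eq:good} holds, and $J\le1$. Then $\gamma(\Omega)\ge1-\eps$. For $x\in\Omega$, the second bound in \eqref{eq:good} gives
$$J(x)\ge\sup_h\Big(\langle\vphi(x)-\tilde\vphi(x),h\rangle-\frac M2|h|^2\Big)=\frac{|\vphi(x)-\tilde\vphi(x)|^2}{2M},$$
and hence $|\vphi(x)-\tilde\vphi(x)|\le2M$.

Finally, let $x,x'\in\Omega$ and $r=|x-x'|$. Suppose that $r\le\frac12$. The convex function $h\mapsto\Phi(x+h)-\Phi(x)-\langle\vphi(x),h\rangle$ lies between $0$ and $2Mr^2$ on the ball of radius $2r$. Its gradient at $h=x'-x$ therefore satisfies $|\vphi(x')-\vphi(x)|\le2Mr$. If $r>\frac12$, the same argument applies to $\tilde\Phi$, and
$$|\vphi(x')-\vphi(x)|\le|\tilde\vphi(x')-\tilde\vphi(x)|+4M\le10Mr.\qedhere$$
\end{proof}

\section{Two log-concave marginals; Proof of Theorem \ref{thm:example}}\label{sec:example}
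Fix a large $R$, and consider the following concave functions on $[0,R+1]$:
$$a(t)=t,\qquad b(t)=\min\{t,\,R(R+1-t)\}.$$
Let $\tau$ have density proportional to $a(t)b(t)e^{-t}$, and let $U$ be independent and uniform on $[0,1]$. The vector $(\tau,Ua(\tau))$ has density proportional to $b(t)e^{-t}$ on the convex set $\{0\le s\le a(t)\}$, so it is log-concave. The same is true of $(\tau,Ub(\tau))$. Both have second moments bounded uniformly in $R$. For $\eta\in[0,1]$, set
$$X=(\tau,\,Ua(\tau),\,0),\qquad Y_\eta=(\tau,\,\eta Ub(\tau),\,Ub(\tau)).$$

We claim that, as $\eta\to0$, any optimal couplings $\pi_\eta$ of the laws of $X$ and $Y_\eta$ converge to the law of $(X,Y_0)$. This is the Knothe limit of \cite{CGS}. To verify it, note that $\pi_\eta$ maximizes the mean of $\langle x,y\rangle=x_1y_1+\eta x_2y_3$, while the coupling $(X,Y_\eta)$ maximizes the mean of $x_1y_1$. Comparing the two gives
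$$\int x_2y_3\,d\pi_\eta\ge\EE[U^2a(\tau)b(\tau)],\qquad\int x_1y_1\,d\pi_\eta\ge\EE\tau^2-O(\eta).$$
So $x_1=y_1$ under any weak limit. Given this common value, $x_2$ and $y_3$ have the largest possible correlation, and are thus coupled monotonically. This proves the claim.

The midpoints therefore converge to the law of $V=(\tau,\frac12Ua(\tau),\frac12Ub(\tau))$. Fix a non-zero smooth function $\chi$, compactly supported in the triangle $\{(u,v):0<v<u<1\}$, and let
$$f(z)=\chi(2z_2/R,\,2z_3/R).$$
When $\tau\le R$ we have $a(\tau)=b(\tau)$, so $f$ and $\nabla f$ vanish at $V$. When $\tau=R+\sigma$ with $\sigma\in(0,1)$,
$$f(V)=\chi\big(U(1+\sigma/R),\,U(1-\sigma)\big).$$
As $R\to\infty$, the conditional density of $\sigma$ converges to a multiple of $(1-\sigma)e^{-\sigma}$. Thus, with $p=\PP(\tau>R)$ and $R$ large,
$$\Var f(V)\ge(1-p)\,\EE f(V)^2\ge cp,\qquad\EE|\nabla f(V)|^2\le Cp/R^2.$$
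It follows that $C_P(\mathrm{Law}(V))\ge cR^2$.

To obtain densities, add to $X$ and $Y_\eta$ independent uniform vectors in a sufficiently small cube. Weak limits of optimal couplings are optimal, and $C_P$ is lower semi-continuous under weak convergence. So, for small $\eta$, the midpoint of the two resulting log-concave measures has Poincar\'e constant at least $cR^2/2$. Their second moments are bounded, and hence so are their own Poincar\'e constants \cite{KLS}. \qed

\end{document}
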